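# A short proof of the algorithmic Győri–Lovász theorem for chordal and almost chordal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casel, Friedrich, Issac, Niklanovits and Zeif showed how to compute weighted Győri–Lovász partitions of chordal graphs in time $O(n^2)$, with error less than the maximum vertex weight $W$. For the larger class of $\mathrm{HHI}_4^2$-free graphs they obtained time $O(n^4)$ and error less than $2W$. We give a short, self-contained proof of both theorems. In place of connectivity, it maintains a count of earlier neighbours in a vertex ordering. The proof also gives time $O(n^2)$ and error less than $W$ on the larger class.

## 1. Introduction

Graphs are finite and simple, and $n$ is the number of vertices of $G=(V,E)$. A graph is *$k$-connected* if no set of fewer than $k$ vertices separates two other vertices. We put no lower bound on its number of vertices.

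A *square* is an induced 4-cycle, and a *hole* is an induced cycle of length at least 5. A *house* is a square together with a fifth vertex whose neighbours in the square are exactly two consecutive vertices. Following [1], a graph is *$\mathrm{HHI}_4^2$-free* if it has no hole, no house, and no two distinct squares sharing more than one vertex. This class is closed under taking induced subgraphs. It contains the *chordal* graphs, which are those with no squares and no holes.

An *instance* on $G$ consists of:

- weights $w:V\to\mathbb R_{\ge0}$ with maximum $W>0$;
- distinct *terminals* $t_1,\dots,t_k\in V$, where $k\ge1$;
- targets $w_i\ge w(t_i)$ with $w_1+\dots+w_k=w(V)$.

A *solution* is a partition $S_1,\dots,S_k$ of $V$ such that, for every $i$,

$$t_i\in S_i,\qquad G[S_i]\text{ is connected},\qquad |w(S_i)-w_i|<W.$$

For unit weights and integer targets, the last condition says $|S_i|=w_i$. Additions, subtractions and comparisons of weights count as single steps.

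**Theorem.** *Every instance with $k$ terminals on a $k$-connected $\mathrm{HHI}_4^2$-free graph has a solution, and one can be computed in time $O(n^2)$.*

### Previous results

Győri [2] and Lovász [3] proved that partitions with prescribed sizes and terminals exist in every $k$-connected graph. Weighted versions appear in [4, 5].

Casel et al. [1, Theorem 1] proved the theorem above for chordal graphs with integer weights. For $\mathrm{HHI}_4^2$-free graphs they obtained error less than $2W$ in time $O(n^4)$ [1, Theorem 2].

Niklanovits, Simonov, Verma and Zeif [6] gave a polynomial algorithm for the unweighted problem when $k$ disjoint connected dominating sets are supplied. As they note, $k$-connected chordal graphs need not contain such sets.

In 2026, Hajiaghayi, JafariRaviz, Kaviani and Mohammadkhani [7] gave a polynomial algorithm for all $k$-connected graphs, with directed and weighted extensions. Their considerably more involved proof maintains a "flow-essential assignment" using minimum cuts and matchings.

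They also give a near-linear algorithm for acyclic digraphs that are $k$-connected to the terminals. The theorems of [1] do not follow from it by orienting the edges, because such a digraph needs a non-terminal adjacent to all terminals. For example, join distinct $i,j\in\{1,\dots,6\}$ when $|i-j|\le2$. This graph is chordal and 2-connected, but the terminals $1$ and $6$ have no common neighbour.

### What is new

The main contribution is the proof, which rests on one notion.

**Definition.** An ordering of the vertices is a *$k$-ordering* if every vertex is adjacent to all earlier vertices or to at least $k$ earlier vertices. Equivalently, the $j$-th vertex has at least $\min(k,j-1)$ earlier neighbours.

Section 2 shows that a $k$-ordering of any graph yields a solution, wherever the terminals lie. The chordal theorem follows in a few lines. Section 3 finds a $k$-ordering greedily in every $k$-connected $\mathrm{HHI}_4^2$-free graph with $n\ne k+2$. When $n=k+2$, there are only two vertices to assign.

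The proof in [1] uses fourteen lemmas. Its chordal part analyses the history of a greedy algorithm to construct a small separator. Here that analysis is replaced by a one-step count. The extension in [1] needs chord insertion, closure of the class under contractions, preservation of connectivity under contractions, and a forest structure on the squares. None of these is needed here.

The result is also stronger: on $\mathrm{HHI}_4^2$-free graphs, the error bound of [1] drops from $2W$ to $W$ and the time from $O(n^4)$ to $O(n^2)$.

### Borrowed ideas

Growing the parts according to an elimination ordering, and balancing errors with a running total, both come from [1]. The first paragraph of the proof of Lemma 3 reproves an observation of [1]. Growing parts by contraction into terminals is the framework of [7], and we claim no novelty for it.

For chordal graphs, the existence of $k$-orderings is essentially a theorem of Chiang et al. on target sets [8]; see also [9, Theorem 1.1]. Lemma 4 adapts the familiar induction on links in a simplicial complex.

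## 2. Partitioning along a $k$-ordering

Deleting any vertex from a $k$-ordering leaves a $(k-1)$-ordering, directly from the definition. The next lemma provides a contraction that loses nothing.

**Lemma 1.** *Let $H$ be a graph with a $k$-ordering, exactly $k\ge1$ terminals, and at least one non-terminal. Then the last terminal $t$ has a non-terminal neighbour. Let $u$ be its last non-terminal neighbour. Contract $tu$ and put the merged vertex at the earlier of the two positions. The result is again a $k$-ordering.*

*Proof.* The first $k+1$ vertices form a clique, and every other vertex has at least $k$ earlier neighbours. So $t$ has degree at least $k$, and hence has a non-terminal neighbour.

No neighbour of $t$ comes after both $t$ and $u$. It would be a non-terminal by the choice of $t$, contradicting the choice of $u$. In particular, no vertex has both $t$ and $u$ as earlier neighbours.

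Therefore the contraction does not decrease the number of earlier neighbours of any other vertex. The merged vertex inherits all earlier neighbours of the vertex whose position it takes. No position increases, so the bound $\min(k,j-1)$ still holds. ∎

**Proposition 2.** *Given a $k$-ordering of any graph $G$, every instance on $G$ with $k$ terminals can be solved in time $O(n^2)$.*

*Proof.* Start with $S_i=\{t_i\}$ and declare all parts *open*. At any time, let $d_i=w_i-w(S_i)$ be the *deficit* of $S_i$, and let $D$ be the total deficit of the *closed* parts.

Let $H$ be obtained from $G$ by deleting the closed parts and contracting each open part to a single terminal. We maintain an $r$-ordering of $H$, where $r$ is the number of open parts.

While some vertex is unassigned, take $t$ and $u$ from Lemma 1, applied to $H$ and $r$. Let $S_i$ be the part represented by $t$, and apply the first rule that fits:

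1. If $w(u)\le d_i$, or $S_i$ is the only open part, add $u$ to $S_i$.
2. If $D+d_i<W$, close $S_i$.
3. Otherwise, add $u$ to $S_i$ and then close $S_i$.

Adding $u$ keeps $S_i$ connected and preserves the $r$-ordering by Lemma 1. Closing a part deletes one vertex of $H$ and lowers $r$ by one. Some part always stays open, so the process continues until every vertex is assigned.

Each round assigns a vertex or closes a part, so there are fewer than $n$ rounds. With an adjacency matrix, each takes time $O(n)$.

It remains to bound the deficits. We show that $|D|<W$ throughout, and that each part closes with deficit in $(-W,W)$. Initially $D=0$. As long as at least two parts are open, the rules keep all open deficits nonnegative. So rules 2 and 3 are applied only when $0\le d_i<w(u)\le W$.

- Under rule 2, the part closes with deficit $d_i\in[0,W)$. The new total is $D+d_i\in[D,W)$.
- Under rule 3, we have $d_i\ge W-D>0$. The part closes with deficit $d_i-w(u)\in(-W,0)$. The new total is $D+d_i-w(u)\in[0,D)$.

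At the end all deficits sum to zero, so the open deficits sum to $-D$. Either there is only one of them, or all are nonnegative. In both cases each has absolute value at most $|D|<W$. ∎

**The chordal case.** Rose, Tarjan and Lueker [10] showed that a chordal graph can be ordered in linear time so that the earlier neighbours of each vertex form a clique. If the graph is $k$-connected, this is a $k$-ordering.

Indeed, suppose $v$ has an earlier non-neighbour $x$, and take any induced $x$–$v$ path. Its latest vertex cannot be an inner vertex, since that vertex would have two non-adjacent earlier neighbours. So its latest vertex is $v$, and the path uses an earlier neighbour of $v$. Thus the earlier neighbours of $v$ separate $v$ from $x$, and there are at least $k$ of them.

Proposition 2 now gives Theorem 1 of [1]. The next section covers the whole $\mathrm{HHI}_4^2$-free class and does not use [10].

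## 3. Finding a $k$-ordering

A *hub* of a square is a vertex adjacent to all four of its vertices.

**Lemma 3.** *Let $Q$ be a square in a $k$-connected $\mathrm{HHI}_4^2$-free graph $G$. The set $U$ of its hubs is a clique. If $n\ne k+2$, then $|U|\ge k-1$.*

*Proof.* Write $Q=abcd$. Two non-adjacent hubs would form a second square with $a$ and $c$, so $U$ is a clique. Let $R=V\setminus(Q\cup U)$. Every $v\in R$ has at most one neighbour in $Q$. Indeed, if $v$ is adjacent to two opposite vertices, then these two, $v$, and a non-neighbour of $v$ in $Q$ form a second square. Any other way of having two neighbours in $Q$ gives a house.

If $R=\emptyset$, note that $U\cup\{a,c\}$ separates $b$ from $d$, so $n\ge k+2$. Hence $n\ne k+2$ gives $|U|=n-4\ge k-1$.

Otherwise, let $C$ be a component of $G[R]$. We claim that at most one vertex of $Q$ has a neighbour in $C$. If not, take a shortest path $P$ in $C$ whose ends are adjacent to different vertices $q,q'$ of $Q$. No inner vertex of $P$ has a neighbour in $Q$, since that neighbour would differ from $q$ or from $q'$ and give a shorter path. So $P$ and a shortest $q$–$q'$ path in $Q$ form an induced cycle of length at least 4. This is a hole or a second square through $q$ and $q'$, a contradiction.

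Thus $U$ together with one vertex of $Q$ separates $C$ from the rest of $Q$, and $|U|+1\ge k$. ∎

**Lemma 4.** *Let $k\ge0$, and let $G$ be a $k$-connected $\mathrm{HHI}_4^2$-free graph in which every square has at least $k-1$ hubs. Suppose that $A\subseteq V$ contains a maximal clique of $G$, and that every vertex outside $A$ has fewer than $k$ neighbours in $A$. Then $A=V$.*

*Proof.* We use induction on $k$. The statement is trivial if $k=0$ or $V=\emptyset$, so assume otherwise.

*Step 1. For every vertex $v$, the graph $G_v=G[N(v)]$ satisfies the hypotheses on $G$, with $k-1$ in place of $k$.*

A square in $G_v$ has $v$ as a hub. Its hubs form a clique by Lemma 3, so at least $k-2$ of them lie in $G_v$.

Suppose that $G_v-Z$ has two or more components for some $Z\subseteq N(v)$ with $|Z|\le k-2$. The graph $G-v-Z$ is connected. Take a shortest path $P$ in it joining different components of $G_v-Z$. This path has an inner vertex, and by minimality no inner vertex lies in $N(v)$. So $P$ and $v$ form an induced cycle of length at least 4, which must be a square. Each of its hubs lies in $N(v)$ and is adjacent to both ends of $P$, so it belongs to $Z$. The square then has at most $k-2$ hubs, a contradiction. Hence $G_v$ is $(k-1)$-connected.

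*Step 2. Every vertex lies in $A$.*

Call a vertex *good* if it lies in a maximal clique of $G$ that is contained in $A$. By assumption, some vertex is good.

Let $v$ be good, with such a clique $K$. Then $K\setminus\{v\}$ is a maximal clique of $G_v$ contained in $A\cap N(v)$. Every vertex of $N(v)\setminus A$ has fewer than $k-1$ neighbours in $A\cap N(v)$, because $v$ is a further neighbour in $A$. By Step 1 and induction, $N(v)\subseteq A$.

Each neighbour of $v$ lies with $v$ in a maximal clique of $G$, and this clique is contained in $N(v)\cup\{v\}\subseteq A$. So all neighbours of a good vertex are good. Since $G$ is connected, every vertex is good. ∎

## 4. Proof of the theorem

**Case $n\ne k+2$.** Find a maximal clique greedily and list its vertices. Then repeatedly append any unlisted vertex that has at least $k$ listed neighbours. By Lemmas 3 and 4, this lists every vertex, and the list is a $k$-ordering. Keeping a count of listed neighbours at each vertex gives time $O(n^2)$. Now apply Proposition 2.

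**Case $n=k+2$.** Here a $k$-ordering need not exist, as the 4-cycle with $k=2$ shows. We assign the two non-terminals $x,y$ directly.

By $k$-connectivity, each vertex has at most one non-neighbour. Put $d_i=w_i-w(t_i)$ and $s=w(x)+w(y)=\sum_i d_i$. Relabel so that $d_1\ge\dots\ge d_k\ge0$.

If $d_1>s-W$, give both $x$ and $y$ to $t_1$. These three vertices span at most one non-edge, so the part is connected. Every error is at most $s-d_1<W$.

Otherwise $d_1\le s-W<s$, so $k\ge2$ and $d_2>0$. One of the pairings $\{t_1x,t_2y\}$ and $\{t_1y,t_2x\}$ consists of edges, since a non-edge from each would share a vertex. Assign $x$ and $y$ along that pairing. For $i\le2$ and $z\in\{x,y\}$,

$$0<d_i\le s-W\le w(z)\le W,$$

so the first two parts have error less than $W$. For $i\ge3$, the error is $d_i\le s/3<W$. ∎

## References

1. K. Casel, T. Friedrich, D. Issac, A. Niklanovits, Z. Zeif. *Efficient constructions for the Győri–Lovász theorem on almost chordal graphs.* WG 2023; arXiv:2207.09262. Numbering refers to the arXiv version.
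2. E. Győri. *On division of graphs to connected subgraphs.* Combinatorics (Keszthely, 1976), Colloq. Math. Soc. János Bolyai 18, 485–494.
3. L. Lovász. *A homology theory for spanning trees of a graph.* Acta Math. Acad. Sci. Hungar. 30 (1977), 241–251.
4. J. Chen, R. Kleinberg, L. Lovász, R. Rajaraman, R. Sundaram, A. Vetta. *(Almost) tight bounds and existence theorems for single-commodity confluent flows.* J. ACM 54 (2007).
5. L. S. Chandran, Y. K. Cheung, D. Issac. *Spanning tree congestion and computation of generalized Győri–Lovász partition.* ICALP 2018; arXiv:1802.07632.
6. A. Niklanovits, K. Simonov, S. Verma, Z. Zeif. *Connected partitions via connected dominating sets.* ESA 2025; arXiv:2503.13112.
7. M. T. Hajiaghayi, M. JafariRaviz, A. Kaviani, S. Mohammadkhani. *Breaking the exponential barrier: the first polynomial-time algorithm for the Győri–Lovász theorem.* arXiv:2608.30945 (2026).
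8. C.-Y. Chiang, L.-H. Huang, B.-J. Li, J. Wu, H.-G. Yeh. *Some results on the target set selection problem.* J. Comb. Optim. 25 (2013), 702–715.
9. S. Bessy, S. Ehard, L. D. Penso, D. Rautenbach. *Dynamic monopolies for interval graphs with bounded thresholds.* arXiv:1802.03935 (2018).
10. D. J. Rose, R. E. Tarjan, G. S. Lueker. *Algorithmic aspects of vertex elimination on graphs.* SIAM J. Comput. 5 (1976), 266–283.
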